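\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,xspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{\operatorname{d}_{\rm TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert_2}
\newcommand{\Raptor}{\textsc{Raptor}\xspace}

\title{Test without Fourth Moments:\\ A Short Proof of the Optimal Rates for Locally Private Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
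Acharya, Canonne, Freitag, and Tyagi proved that, with public coins, $\eps$-locally private uniformity testing over $k$ symbols at distance $\gamma$ has sample complexity $\Theta(k/(\gamma^2\eps^2))$, that independence testing over $[k]\times[k]$ has sample complexity $\Theta(k^2/(\gamma^2\eps^2))$, and that their mechanism \Raptor attains both rates. We give a short, self-contained proof of these statements.

The upper bounds come from integrating a clipped function by parts. In continuous form, this gives an optimal identity test in which all users send one bit through the same channel and the curator thresholds one average. No fourth moment, Paley--Zygmund inequality, or amplification is needed. In discrete form, the same computation analyzes \Raptor, and applying it twice handles independence. Both lower bounds follow from one known averaging argument.
\end{abstract}

\section{Introduction}

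Under local differential privacy (LDP), each user randomizes their sample before the curator sees it. Acharya, Canonne, Freitag, and Tyagi~\cite{ACFT18} determined how many users are then needed to test uniformity and independence when a public random seed is available. Their mechanism, \Raptor, is easy to describe: publish a random half of the domain, and let each user give a noisy answer to whether their sample lies in it.

The analysis is longer than the description. It expands the fourth moment of the mass of a random half of the domain, and does so again for a random rectangle. The shortest later treatment that we know~\cite{Can22} makes the expansion easy by changing the law of the random set. It keeps the same three stages: bound a fourth moment, deduce a small success probability from the Paley--Zygmund inequality, and amplify by repetition. This paper answers the following question.
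\begin{quote}\it
Can the optimal rates be obtained directly, from second moments alone?
\end{quote}

\subsection{Algorithms and results}

Throughout, $\eps\in(0,1]$ is the privacy parameter and $\gamma\in(0,1]$ is the distance parameter. As in~\cite{ACFT18}, the alphabet size $k$ is even; Remark~\ref{rem:odd} treats odd $k$. In \Raptor, a uniformly random set $S\subseteq[k]$ of size $k/2$ is made public, and a user holding $X$ reports the indicator of $X\in S$ by randomized response. The bivariate version uses two independent sets and the indicators of $S_1\times[k]$, $[k]\times S_2$, and $S_1\times S_2$.

We prove the two statements that~\cite{ACFT18} singles out as its main results (Results~3 and~4 there).

\begin{result}[Uniformity and identity testing]\label{res:unif}
Identity to any given distribution on $[k]$ can be tested with $O(k/(\gamma^2\eps^2))$ samples using \Raptor. For $\gamma\le1/2$, every public-coin $\eps$-LDP uniformity test needs $\Omega(k/(\gamma^2\eps^2))$ samples.
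\end{result}

\begin{result}[Independence testing]\label{res:ind}
Independence over $[k]\times[k]$ can be tested with $O(k^2/(\gamma^2\eps^2))$ samples using bivariate \Raptor. For $\gamma\le1/6$, every public-coin $\eps$-LDP independence test needs $\Omega(k^2/(\gamma^2\eps^2))$ samples.
\end{result}

The ranges of $\gamma$ in the lower bounds are those of the constructions in~\cite{ACFT18}. As there, the tests use a constant number of independent sets, and can be run either with one bit per user or symmetrically with $O(1)$ bits per user. Our shortest route to the rate in Result~\ref{res:unif} replaces the random set by random real weights, and removes this trade-off.

\begin{result}[One bit, one threshold]\label{res:one}
There is a symmetric, public-coin, one-bit $\eps$-LDP mechanism with which identity can be tested from $O(k/(\gamma^2\eps^2))$ samples by thresholding the average of the bits.
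\end{result}

We do not revisit the results of~\cite{ACFT18} on the private-coin mechanisms \textsc{Rappor} and Hadamard Response. Table~\ref{tab} compares the proofs.

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{0.23\textwidth}|p{0.36\textwidth}|p{0.31\textwidth}|}\hline
\textbf{Statement} & \textbf{Earlier proof} & \textbf{This paper}\\\hline
Identity, optimal rate & Fourth moment, Paley--Zygmund, amplification~\cite{Can22} & One integration by parts (Lemma~\ref{lem:smooth})\\\hline
Identity, using \Raptor & Five types of mixed fourth moments~\cite[Appendix~A]{ACFT18} & One swap (Lemma~\ref{lem:swap})\\\hline
Independence, upper bound & Fourth moment of a bilinear form~\cite[Appendix~C]{ACFT18} & Lemma~\ref{lem:swap}, twice\\\hline
Uniformity, lower bound & Averaged divergence~\cite{BB20} & The same idea (Lemma~\ref{lem:lower})\\\hline
Independence, lower bound & Reduction from identity testing~\cite{ACFST21} & Lemma~\ref{lem:lower}, with a rank-one perturbation\\\hline
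\end{tabular}
\caption{The ingredients of the proofs.}\label{tab}
\end{table}

\subsection{Proof techniques}

The upper bounds require that a random linear form $Z$ in the vector $p-q$ not be concentrated near $0$. Consider the clipping function
\[
\phi_t(z)=\max(-t,\min(z,t)).
\]
It is bounded by $t$, and its derivative is the indicator of $(-t,t)$. Integration by parts expresses $\Pr[|Z|<t]=\E[\phi_t'(Z)]$ through $\phi_t(Z)$, and so bounds it by a multiple of $t$. With smooth weights this is the whole argument. The failure probability is as small as we like, so nothing has to be amplified.

For a random half-set, the derivative is replaced by the effect of swapping an element of $S$ with an element outside $S$. A swap changes $Z$ by an amount that depends only on the two elements, and this lets us avoid higher moments. Here a constant number of sets is still used, because $Z$ can vanish with constant probability.

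For the lower bounds, the alternative is built from the same random signs that \Raptor uses. Only their covariance enters the proof. This allows us to take a product of two sign vectors, which is always far from independent.

\subsection{Related prior work}

The mechanism \Raptor and the reduction to estimating the bias of a coin are due to~\cite{ACFT18}; the journal version is~\cite{ACFST21}. The proof in Canonne's monograph~\cite{Can22} includes each symbol in $S$ independently. For sets of fixed size, one can pass to independent signs through a random matching and then use Paley--Zygmund; see~\cite[Lemma~1]{Wen26}, where the matching is credited to Altschuler and Tikhomirov. Ivanisvili and Xie~\cite{IX26} prove a sharp $L_1$ Khintchine inequality for balanced signs using an orthogonal basis for the slice.

Our tools are classical. Lemma~\ref{lem:smooth} is a direct form of two standard facts: Fisher information does not increase under normalized sums~\cite{Sta59}, and it bounds the density (see~\cite{BCG14}). Identity~\eqref{eq:stein} is Stein's identity for exchangeable pairs~\cite{Ste86}. Applying it to a clipped function is the concentration inequality approach to Stein's method. The closest statement we know is that of Chen and Fang~\cite[Lemma~2.1]{CF15}, whose bound involves a third moment and the variance of a conditional second moment. We avoid both by conditioning on the swapped pair. Our contribution is this shortcut and the use of these tools for private testing, including the mechanism of Result~\ref{res:one}.

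The uniformity lower bound in~\cite{ACFT18} bounds the $\chi^2$ divergence of a mixture of Paninski's perturbations~\cite{Pan08}. The shorter route of averaging a divergence over the perturbation is known. It is in the spirit of Duchi, Jordan, and Wainwright~\cite{DJW18}, and was used for this problem by Berrett and Butucea~\cite{BB20}; see also Amin, Joseph, and Mao~\cite{AJM20}. We claim no novelty for it, and prove it in a form that also covers independence.

\section{Notation and Preliminaries}

For $v\in\R^\Omega$ and $A\subseteq\Omega$, write $v(A)=\sum_{x\in A}v_x$. Norms and inner products of matrices are taken entrywise, and $u$ is the uniform distribution. Distributions $p,q$ are \emph{$\gamma$-far} if $\dtv(p,q)=\frac12\lVert p-q\rVert_1\ge\gamma$.\footnote{The definition in~\cite{ACFT18} has a strict inequality, although its hard instances are at distance exactly $\gamma$. Our upper bounds cover both conventions. For the strict one, apply our lower bounds with a slightly larger $\gamma$.} In that case, by Cauchy--Schwarz,
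\begin{equation}\label{eq:cs}
\nm{p-q}\ge 2\gamma/\sqrt{|\Omega|}.
\end{equation}
An identity test must accept $p=q$ and reject every $p$ that is $\gamma$-far from $q$. An independence test must accept product distributions and reject every $p$ that is $\gamma$-far from all of them. Each guarantee must hold with probability at least $2/3$.

A \emph{random half-set} is a uniformly random $S\subseteq[k]$ of size $k/2$. Its \emph{sign vector} $s$ equals $1$ on $S$ and $-1$ elsewhere. Since $\sum_y s_y=0$, symmetry gives $\E[s_xs_y]=-1/(k-1)$ for $x\ne y$. Hence, for every $v\in\R^k$,
\begin{equation}\label{eq:var}
\E\ip{s}{v}^2=\frac{k\nm{v}^2-(\sum_xv_x)^2}{k-1}\le 2\nm{v}^2 .
\end{equation}

\subsection{Local differential privacy}

A channel $W$ is $\eps$-LDP if $W(z\mid x)\le e^\eps W(z\mid x')$ for all $z,x,x'$. In a public-coin mechanism, a seed $R$ that is independent of the data selects $\eps$-LDP channels $W_1^R,\dots,W_n^R$. User $j$ passes an independent sample $X_j\sim p$ through $W_j^R$. The curator sees $R$ and the $n$ outputs. The mechanism is \emph{symmetric} if all users apply the same channel. We write $Wp$ for the output law of $W$ on an input with law $p$.

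\subsection{A warmup: estimating a mean}

Put $\alpha=(e^\eps-1)/(e^\eps+1)\ge\eps/3$. The following estimator is standard~\cite{War65,DJW18}.

\begin{lemma}\label{lem:mean}
Let $f\colon\Omega\to[-1,1]$. Suppose that each of $m$ users sends a bit $Y_j\in\{-1,1\}$ with $\E[Y_j\mid X_j]=\alpha f(X_j)$. This channel is $\eps$-LDP, and $\hat\mu=\frac1{\alpha m}\sum_jY_j$ satisfies
\[
\Pr\big[\,|\hat\mu-\ip fp|\ge\tau\,\big]\le\frac1{m\alpha^2\tau^2}\qquad(\tau>0).
\]
\end{lemma}
\begin{proof}
Each output has conditional probability between $(1-\alpha)/2$ and $(1+\alpha)/2$, and the ratio of these numbers is $e^\eps$. The estimator has mean $\ip fp$ and variance at most $1/(m\alpha^2)$. Apply Chebyshev's inequality.
\end{proof}

When $f$ is $1$ on $A$ and $-1$ elsewhere, this is randomized response for the indicator of $A$. Then $(1+\hat\mu)/2$, truncated to $[0,1]$, estimates $p(A)$.

\begin{corollary}\label{cor:sets}
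Given $L=O(1)$ sets and $\tau\in(0,1]$, randomized response with $O(1/(\tau^2\eps^2))$ users estimates all their probabilities to within $\tau$, except with probability $1/6$. The mechanism can be chosen to use one bit per user, or to be symmetric.
\end{corollary}
\begin{proof}
Assign $\lceil 6L/(\alpha^2\tau^2)\rceil$ users to each set and take a union bound. For the symmetric version, every user reports on all $L$ sets, with $\eps/L$ in place of $\eps$.
\end{proof}

\section{Optimal Uniformity and Identity Testing}

The two subsections below are independent, and each proves the upper bound $O(k/(\gamma^2\eps^2))$. The first is the shortest proof of the rate. The second shows that \Raptor attains it.

\subsection{A mechanism based on smooth weights}

Let $U_1,\dots,U_k$ be independent, with density $g(r)=\cos^2(\pi r/2)$ on $[-1,1]$.

\begin{lemma}\label{lem:smooth}
For every unit vector $v\in\R^k$ and every $t>0$, we have $\Pr[\,|\ip Uv|<t\,]\le\pi t$.
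\end{lemma}
\begin{proof}
Let $Z=\ip Uv$ and $\psi(r)=-g'(r)/g(r)=\pi\tan(\pi r/2)$. The variables $\psi(U_x)$ are independent, with mean $0$ and variance $\pi^2\int_{-1}^1\sin^2(\pi r/2)\,dr=\pi^2$. Since $g(\pm1)=0$, integration by parts in $U_x$ gives $\E[\psi(U_x)\phi_t(Z)]=v_x\Pr[|Z|<t]$. Multiply by $v_x$, sum over $x$, and use $|\phi_t|\le t$ and Cauchy--Schwarz:
\[
\Pr[|Z|<t]=\E\Big[\phi_t(Z)\sum_xv_x\psi(U_x)\Big]\le \pi t.\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Draw $U\in[-1,1]^k$ from the public coins, and set $\tau=\gamma/(20\sqrt k)$.
\State User $j$ sends $Y_j=1$ with probability $(1+\alpha U_{X_j})/2$, and $Y_j=-1$ otherwise.
\State Reject if and only if $\big|\frac1{\alpha n}\sum_jY_j-\ip Uq\big|\ge\tau$.
\end{algorithmic}
\caption{Testing identity to $q$ with one threshold}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:one}
Algorithm~\ref{alg} is an $\eps$-LDP identity test whenever $n\ge2400k/(\alpha^2\gamma^2)$.
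\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:mean} conditionally on $U$. The mechanism is private, and $\frac1{\alpha n}\sum_jY_j$ is at distance less than $\tau$ from $\ip Up$ except with probability $1/6$. This settles the case $p=q$. If $p$ is $\gamma$-far from $q$, then~\eqref{eq:cs} and Lemma~\ref{lem:smooth} with $t=1/20$ give $|\ip U{p-q}|\ge2\tau$ except with probability $\pi/20<1/6$. When neither exception occurs, the test rejects.
\end{proof}

This proves Result~\ref{res:one}.

\subsection{The same rate with \Raptor}

The next lemma is the discrete counterpart of Lemma~\ref{lem:smooth}.

\begin{lemma}\label{lem:swap}
Let $v\in\R^k$ have sum zero, and let $S$ be a random half-set. Then
\[
\Pr\big[\,|v(S)|\ge\nm v/4\,\big]\ge1/8.
\]
\end{lemma}
\begin{proof}
Assume $v\ne0$. Let $Z=v(S)=\ip sv/2$ and $\sigma^2=\E Z^2$. By~\eqref{eq:var}, $\sigma\ge\nm v/2$. Put $t=\sigma/2$ and $\rho=\Pr[|Z|>t]$. It suffices to show that $\rho\ge1/8$.

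Obtain $S'$ from $S$ by swapping a uniformly random $x\in S$ with a uniformly random $y\notin S$. Let $Z'=v(S')$ and $D=Z-Z'=v_x-v_y$. The pairs $(S,S')$ and $(S',S)$ have the same law, and $\E[D\mid S]=\frac2k(v(S)-v(S^c))=\frac4kZ$. So, for every function $\phi$,
\begin{equation}\label{eq:stein}
\E\big[D\,(\phi(Z)-\phi(Z'))\big]=2\,\E[D\,\phi(Z)]=\frac8k\,\E[Z\phi(Z)].
\end{equation}
Taking $\phi(z)=z$ gives $\E D^2=8\sigma^2/k$. Now take $\phi=\phi_t$. The right side of~\eqref{eq:stein} is at most $8t\sigma/k=\frac12\E D^2$.

On the left side, the integrand is nonnegative, and it equals $D^2$ when $|Z|,|Z'|\le t$. Given $(x,y)$, the set $S$ is uniform among the half-sets that contain $x$ but not $y$, and $S'$ is uniform among those that contain $y$ but not $x$. These two families are disjoint, and each contains a fraction $k/(4(k-1))\ge1/4$ of all half-sets. Hence
\[
\Pr[\,|Z|>t\mid x,y\,]+\Pr[\,|Z'|>t\mid x,y\,]\le4\rho.
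\]
Since $D$ is determined by $(x,y)$, the left side of~\eqref{eq:stein} is at least $(1-4\rho)\E D^2$. Therefore $1-4\rho\le1/2$.
\end{proof}

\begin{theorem}\label{thm:raptor}
Identity to any $q$ on $[k]$ can be tested with $O(k/(\gamma^2\eps^2))$ samples using \Raptor.
\end{theorem}
\begin{proof}
Draw $16$ independent half-sets, and use Corollary~\ref{cor:sets} to estimate their probabilities to within $\tau=\gamma/(5\sqrt k)$. Reject if, for one of these sets $S$, the estimate differs from $q(S)$ by more than $\tau$.

If $p=q$ and the estimates are accurate, the test accepts. Suppose that $p$ is $\gamma$-far from $q$. By~\eqref{eq:cs} and Lemma~\ref{lem:swap}, one of the sets has $|p(S)-q(S)|\ge\gamma/(2\sqrt k)>2\tau$, except with probability $(7/8)^{16}<1/6$. Accurate estimates then lead to rejection. In both cases the error probability is at most $1/3$.
\end{proof}

\section{Proof of Optimality: The Lower Bound for Uniformity Testing}

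\begin{lemma}\label{lem:lower}
Let $|\Omega|=N$. Let $\xi\in[-1,1]^\Omega$ be a random vector with sum zero such that $\E\ip\xi v^2\le4\nm v^2$ for all $v\in\R^\Omega$. For $\eta\in(0,1]$, let $p_\xi=(1+\eta\xi)/N$. Suppose that a public-coin $\eps$-LDP test with $n$ users accepts $u$ and rejects each $p_\xi$, with probability at least $2/3$ in each case. Then
\[
n\ge\frac{N}{18\,\eta^2(e^\eps-1)^2}.
\]
\end{lemma}
\begin{proof}
Fix an $\eps$-LDP channel $W$ and let $w=Wu$. For each output $z$ with $w(z)>0$, put $h_z(x)=W(z\mid x)/w(z)-1$. Privacy gives $|h_z(x)|\le e^\eps-1$. Since $\xi$ has sum zero, $(Wp_\xi)(z)/w(z)-1=\frac\eta N\ip\xi{h_z}$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence, we get
\[
\E_\xi\KL(Wp_\xi\,\|\,Wu)\le\frac{\eta^2}{N^2}\sum_zw(z)\,\E_\xi\ip\xi{h_z}^2\le\frac{4\eta^2(e^\eps-1)^2}{N}.
\]
Let $P_\xi$ and $P$ be the laws of the curator's view under $p_\xi$ and $u$. The test shows that $\dtv(P_\xi,P)\ge1/3$, so $\KL(P_\xi\|P)\ge2/9$ by Pinsker's inequality. The messages are independent given the seed $R$, and therefore
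\[
\frac29\le\E_\xi\KL(P_\xi\|P)=\sum_{j=1}^n\E_R\,\E_\xi\KL(W_j^Rp_\xi\,\|\,W_j^Ru)\le\frac{4n\eta^2(e^\eps-1)^2}{N}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For $\gamma\le1/2$, every public-coin $\eps$-LDP uniformity test needs $\Omega(k/(\gamma^2\eps^2))$ samples.
\end{theorem}
\begin{proof}
Take $\xi=s$, the sign vector of a random half-set, and $\eta=2\gamma$. Every $p_\xi$ is at distance $\gamma$ from $u$. By~\eqref{eq:var}, Lemma~\ref{lem:lower} applies. Finally, $e^\eps-1\le2\eps$.
\end{proof}

Theorems~\ref{thm:raptor} and~\ref{thm:lower} prove Result~\ref{res:unif}.

\section{Independence Testing}

Both bounds follow by applying a one-dimensional estimate to each coordinate in turn. Let $S_1,S_2$ be independent random half-sets, with sign vectors $s,s'$.

\subsection{A test based on bivariate \Raptor}

\begin{lemma}\label{lem:rect}
If every row and every column of $\Delta\in\R^{k\times k}$ has sum zero, then
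\[
\Pr\big[\,|\Delta(S_1\times S_2)|\ge\nm\Delta/64\,\big]\ge1/128.
\]
\end{lemma}
\begin{proof}
Assume $\nm\Delta=1$. Let $\Delta_x$ be row $x$, and put $v_x=\Delta_x(S_2)$. Call $x$ \emph{good} if $|v_x|\ge\nm{\Delta_x}/4$. By Lemma~\ref{lem:swap}, the variable $G=\sum_{x\text{ good}}\nm{\Delta_x}^2$ has mean at least $1/8$. As $G\le1$, it follows that $G\ge1/16$ with probability at least $1/16$. On this event, $\nm v\ge\sqrt G/4\ge1/16$.

The vector $v$ has sum zero and is independent of $S_1$, and $v(S_1)=\Delta(S_1\times S_2)$. Apply Lemma~\ref{lem:swap} again, conditionally on $S_2$.
\end{proof}

\begin{theorem}\label{thm:ind}
Independence over $[k]\times[k]$ can be tested with $O(k^2/(\gamma^2\eps^2))$ samples using bivariate \Raptor.
\end{theorem}
\begin{proof}
Let $p_1,p_2$ be the marginals of $p$, and let $\Delta=p-p_1\otimes p_2$. The rows and columns of $\Delta$ have sum zero. Draw $256$ independent pairs $(S_1,S_2)$. For each pair, use Corollary~\ref{cor:sets} to estimate $p(S_1\times S_2)$, $p_1(S_1)$, and $p_2(S_2)$ to within $\tau=\gamma/(200k)$. Except with probability $1/6$, this estimates every
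\[
\Delta(S_1\times S_2)=p(S_1\times S_2)-p_1(S_1)p_2(S_2)
\]
to within $3\tau$. Reject if one of these $256$ estimates exceeds $3\tau$ in absolute value.

If $p$ is a product, then $\Delta=0$, and accurate estimates lead to acceptance. If $p$ is $\gamma$-far from every product, then $\nm\Delta\ge2\gamma/k$ by~\eqref{eq:cs}. By Lemma~\ref{lem:rect}, some pair has $|\Delta(S_1\times S_2)|\ge\gamma/(32k)>6\tau$, except with probability $(127/128)^{256}<1/6$. Accurate estimates then lead to rejection.
\end{proof}

\subsection{The matching lower bound}

\begin{theorem}\label{thm:indlower}
For $\gamma\le1/6$, every public-coin $\eps$-LDP independence test over $[k]\times[k]$ needs $\Omega(k^2/(\gamma^2\eps^2))$ samples.
\end{theorem}
\begin{proof}
Take $\xi(x,y)=s_xs'_y$ and $\eta=6\gamma$. Then $\xi$ has sum zero. For every matrix $V$, two applications of~\eqref{eq:var} give
\[
\E\ip\xi V^2=\E\ip s{Vs'}^2\le2\,\E\nm{Vs'}^2\le4\nm V^2.
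\]
The test must accept $u$, which is a product. By Lemma~\ref{lem:lower} with $N=k^2$, it remains to check that each $p_\xi$ is $\gamma$-far from every product $q$.

Fix $s,s'$ and consider the covariance $\E[s_Xs'_Y]-\E[s_X]\,\E[s'_Y]$. It equals $\eta$ when $(X,Y)\sim p_\xi$, and $0$ when $(X,Y)\sim q$. Each of the three means lies in $[-1,1]$ and changes by at most $2\dtv(p_\xi,q)$ between the two distributions. Hence $\eta\le6\dtv(p_\xi,q)$, as required.
\end{proof}

Theorems~\ref{thm:ind} and~\ref{thm:indlower} prove Result~\ref{res:ind}.

\begin{remark}[Odd alphabets]\label{rem:odd}
Let $k\ge3$ be odd. Theorem~\ref{thm:one} does not use parity. For Theorems~\ref{thm:raptor} and~\ref{thm:ind}, add a symbol of probability zero. For the lower bounds, draw the sign vectors on $[k-1]$ and extend them by zero. In Theorem~\ref{thm:lower}, the distance from $u$ becomes $\eta(k-1)/(2k)\ge\eta/3$, so the bound holds for $\gamma\le1/3$ with $\eta=3\gamma$. In Theorem~\ref{thm:indlower}, apply Lemma~\ref{lem:lower} on $\Omega=[k-1]\times[k-1]$; the rest of the proof is unchanged.
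\end{remark}

\end{document}
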